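\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\bx}{\blacksquare}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\comp}{\between}
\newcommand{\RWin}{$\boldsymbol{R\mathord{\Leftrightarrow}}\textbf{\underline{win}}$}
\newcommand{\fin}{\hfill$\triangleleft$}

\title{One Proof of Two Dualities for Possibility Frames}
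\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday \citeyearpar{H25} proved that complete and completely additive Boolean algebras with operators (BAOs) are dual to \textit{rich} possibility frames, which form a reflective subcategory of the full possibility frames, and that arbitrary BAOs are dual to \textit{filter-descriptive} possibility frames, which form a reflective subcategory of all possibility frames. The two results were obtained by separate developments. We derive both from one short argument about filters, read once for finite meets and once for arbitrary meets. A single lifting lemma gives all the back conditions on morphisms, and a single equivalence replaces the analysis of the interplay between accessibility and refinement. The proof is self-contained and is carried out in ZF.
\end{abstract}

\noindent\textbf{Keywords:} modal logic, possibility semantics, Boolean algebras with operators, duality theory

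\noindent\textbf{MSC:} 03B45, 03G05

\section{Introduction}\label{intro}

Possibility semantics for modal logic, which goes back to Humberstone \citeyearpar{Humberstone}, evaluates formulas at partial states ordered by refinement. Its duality theory is due to Holliday \citeyearpar{H25}, whose main results remove the atoms from the duality of Thomason \citeyearpar{Thomason} and the ultrafilters from that of Goldblatt \citeyearpar{G74}. The categories involved are listed in Figure \ref{cats}, and their objects and morphisms are defined in \S~\ref{frames}.

\begin{figure}[h]
\begin{center}
\begin{tabular}{l|l|l}
category & objects & morphisms\\ \hline
\textbf{$\mathcal{CV}$-BAO} & complete, completely additive BAOs & complete BAO-homomorphisms\\
\textbf{RichPoss} & rich frames & p-morphisms\\
\textbf{FullPoss} & full possibility frames & strict possibility morphisms\\ \hline
\textbf{BAO} & BAOs & BAO-homomorphisms\\
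\textbf{FiltPoss} & filter-descriptive frames & p-morphisms\\
\textbf{Poss} & possibility frames & possibility morphisms
\end{tabular}
\end{center}
\caption{the six categories.}\label{cats}
\end{figure}

\begin{theorem}[Duality and Reflection; \citealt{H25}, \S\S~5.1--5.7]\label{main} $\,$
\begin{enumerate}
\item\label{main1} \textbf{$\mathcal{CV}$-BAO} is dually equivalent to \textbf{RichPoss}, and \textbf{RichPoss} is a full reflective subcategory of \textbf{FullPoss}.
\item\label{main2} \textbf{BAO} is dually equivalent to \textbf{FiltPoss}, and \textbf{FiltPoss} is a full reflective subcategory of \textbf{Poss}.
\end{enumerate}
In each case the equivalence sends a frame to its algebra of admissible propositions, and every possibility morphism between objects of the subcategory is a p-morphism.
\end{theorem}

In the original proof, part \ref{main2} is proved using filters, while part \ref{main1} takes a longer route. That route passes through a family of first-order conditions linking accessibility with refinement, the theory of separative and principal frames, a first-order characterization of complete additivity, and a calculus of left adjoints. Each part then has its own verification of back conditions, naturality, and the universal property.

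Our aim is to show that one argument suffices. In a complete algebra, the nonzero elements correspond to the proper filters that are closed under \textit{all} meets. Almost the only thing the proof needs to know about filters is that \textit{a map preserving meets pulls filters back to filters}, and this is true whether ``meets'' means finite meets or arbitrary ones. It gives the representation of algebras by frames, and it gives the dual of a homomorphism. Since that dual is the unique solution of an equation, naturality and reflection require no further calculation.

We carry out this argument in \S~\ref{duality}. In \S~\ref{rich}, we show that the frames it produces for arbitrary meets are exactly the rich ones, which finishes the proof. In \S~\ref{conclusion}, we discuss related work and say which ingredients are borrowed. No result of \citealt{H25} is assumed, and no choice principle is used except in the supplementary Remark \ref{cardinals}.

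\subsection{Notation}

Let $\langle S,\sq\rangle$ be a poset, where $y\sq x$ is read as ``$y$ refines $x$.'' We write $\dn x=\{y\mid y\sq x\}$, and $x\comp y$ when $x$ and $y$ have a common refinement. For $U\subseteq S$ and a binary relation $R_i$ on $S$, put $R_i(x)=\{y\mid xR_iy\}$ and
\[\neg U=\{x\mid \dn x\cap U=\emptyset\},\qquad \bx_iU=\{x\mid R_i(x)\subseteq U\}.\]
A set $U$ is \textit{regular open} iff $U=\neg\neg U$, and $\RO(S)$ is the collection of such sets. We take for granted the following textbook fact (see \citealt[Ch.~10]{GH}, applied to the topology of downsets).

\begin{fact}[Regular Open Algebra]\label{ro} Every regular open set is a downset. If $U$ is a downset, then $U\subseteq\neg\neg U$ and $\neg U\in\RO(S)$. Under inclusion, $\RO(S)$ is a complete Boolean algebra whose meets are intersections and whose complement is $\neg$.
\end{fact}

Note that if $X\in \RO(S)$ and $y\notin X=\neg\neg X$, then some $z\sq y$ lies in $\neg X$. In a Boolean algebra, we write $a\to b$ for $-a\vee b$ and $\up a$ for the principal filter of $a$.

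\section{Possibility Frames and Morphisms}\label{frames}

The definitions in this section are those of \citealt{H25}, with one economy of notation. Fix a set $I$ of modal indices with $0\notin I$, and let $I^+=I\cup\{0\}$. We treat refinement as one more accessibility relation, by setting
\[xR_0y\quad\mbox{iff}\quad y\sq x.\]
Then $\bx_0X=X$ for every downset $X$. Accordingly, in an algebra $\bx_0$ denotes the identity map.

\begin{definition}[BAOs] A \textit{BAO} is a nontrivial Boolean algebra with operations $\bx_i$ ($i\in I$) preserving finite meets, including $\top$. It is a \textit{$\mathcal{CV}$-BAO} iff it is complete and each $\bx_i$ preserves all meets. A \textit{BAO-homomorphism} is a Boolean homomorphism commuting with each $\bx_i$, and it is \textit{complete} iff it preserves all meets.\fin
\end{definition}

\begin{definition}[Possibility Frames] A \textit{possibility frame} is a tuple $\F=\langle S,\sq,\{R_i\}_{i\in I},P\rangle$ consisting of a nonempty poset, binary relations on it, and a Boolean subalgebra $P$ of $\RO(S)$ closed under each $\bx_i$.\footnote{The original definition asks that $P\subseteq\RO(S)$ contain $\emptyset$ and be closed under $\cap$, $\bx_i$, and $X\supset Y=\{x\mid \dn x\cap X\subseteq Y\}$. This is the same, since $\neg X=X\supset\emptyset$ and $X\supset Y=\neg(X\cap\neg Y)$ for $X,Y\in\RO(S)$.} It is \textit{full} iff $P=\RO(S)$. We write $\F^\bb$ for the BAO $P$, and $P(x)=\{X\in P\mid x\in X\}$.

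Regarding $\bx_i$ as a map from $P$ to $P$, we have for all $i\in I^+$ that
\begin{equation}\label{tight} xR_iy\quad\mbox{implies}\quad \bx_i^{-1}[P(x)]\subseteq P(y).\end{equation}
The frame is \textit{tight} iff the converse of (\ref{tight}) holds for all $i\in I^+$. It is \textit{filter-descriptive} iff it is tight and each proper filter of $\F^\bb$ is $P(x)$ for some $x\in S$.\fin
\end{definition}

In a tight frame, $P(x)=P(y)$ implies $x=y$, by the case $i=0$ and antisymmetry.

\begin{definition}[Rich Frames] A tuple $\langle S,\sq,\{R_i\}_{i\in I},P\rangle$ is a \textit{rich frame} iff $\langle S,\sq\rangle$ is a nonempty poset that becomes a complete Boolean lattice $S_\bot$ when a new bottom is added, $P=\{\dn x\mid x\in S\}\cup\{\emptyset\}$, and for each $i\in I$:
\begin{itemize}
\item \RWin{} -- $xR_iy$ iff $\forall z\sq y\ \exists x'\sq x\ \forall x''\sq x'\ \exists z'\sq z$: $x''R_iz'$.\fin
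\end{itemize}
\end{definition}

That rich frames are possibility frames is part of what must be proved.

\begin{definition}[Three Grades of Morphisms] Let $\F,\F'$ be possibility frames, and let $h\colon S\to S'$ be such that $h^\bb(X')=h^{-1}[X']$ defines a map $h^\bb\colon P'\to P$. Then $h$ is a \textit{possibility morphism} iff $h^\bb$ commutes with $\neg$ and each $\bx_i$, that is, iff $h^\bb$ is a BAO-homomorphism. Consider also the conditions:
\begin{itemize}
\item \textit{forth} -- for $i\in I^+$, if $xR_iy$, then $h(x)R_i'h(y)$;
\item \textit{p-back} -- for $i\in I^+$, if $h(x)R_i'y'$, then $h(y)=y'$ for some $y\in R_i(x)$;
\item \textit{$\sq$-back} -- if $y'\sq'h(x)$, then $h(y)\sq'y'$ for some $y\sq x$;
\item \textit{$R$-back} -- for $i\in I$, if $h(x)R_i'y'$ and $z'\sq'y'$, then $h(y)\comp z'$ for some $y\in R_i(x)$.
\end{itemize}
We call $h$ a \textit{p-morphism} iff it satisfies \textit{forth} and \textit{p-back}, and a \textit{strict possibility morphism} iff it satisfies \textit{forth}, \textit{$\sq$-back}, and \textit{$R$-back}.\fin
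\end{definition}

The next lemma only confirms that the categories of Figure \ref{cats} are well defined and that the grades are nested.

\begin{lemma}[Comparing the Grades]\label{grades} Every p-morphism is strict, and every strict possibility morphism is a possibility morphism. Each grade contains the identities and is closed under composition.
\end{lemma}

\begin{proof} The first claim is immediate. Let $h$ be strict and $X'\in P'$. By \textit{forth}, $h^\bb(\neg X')\subseteq\neg h^\bb(X')$ and $h^\bb(\bx_iX')\subseteq\bx_ih^\bb(X')$. If $h(x)\notin\neg X'$, then \textit{$\sq$-back} gives $y\sq x$ with $h(y)\in X'$, so $x\notin\neg h^\bb(X')$. If $h(x)\notin\bx_iX'$, take $y'\in R_i'(h(x))\setminus X'$ and $z'\sq'y'$ in $\neg X'$. Then \textit{$R$-back} gives $y\in R_i(x)$ with $h(y)\comp z'$, so $h(y)\notin X'$ and $x\notin\bx_ih^\bb(X')$.

For the last claim, the only case that is not immediate is \textit{$R$-back} for a composite $kh$ of strict morphisms. Let $kh(x)R_i''y''$ and $z''\sq''y''$. The two back conditions for $k$ give first $y'\in R_i'(h(x))$ with $k(y')\comp z''$, and then $z'\sq'y'$ with $k(z')\sq''z''$. Now \textit{$R$-back} for $h$ gives $y\in R_i(x)$ with $h(y)\comp z'$. Since $k$ is monotone, $kh(y)\comp z''$.
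\end{proof}

\section{Duality Theory}\label{duality}

Throughout this section, $\kappa$ is either $\omega$ or $\infty$. A \textit{$\kappa$-meet} is a finite meet if $\kappa=\omega$ and an arbitrary meet if $\kappa=\infty$. The empty meet counts in both cases.

\begin{definition}[$\kappa$-Notions] A \textit{$\kappa$-BAO} is a BAO in which all $\kappa$-meets exist and are preserved by each $\bx_i$. A \textit{$\kappa$-homomorphism} is a BAO-homomorphism preserving $\kappa$-meets. A \textit{$\kappa$-filter} in a $\kappa$-BAO is an upset closed under $\kappa$-meets.

A \textit{$\kappa$-frame} is a possibility frame in which $P$ is closed under the $\kappa$-meets of $\RO(S)$. It is \textit{$\kappa$-descriptive} iff it is tight and each proper $\kappa$-filter of $P$ is $P(x)$ for some $x\in S$.\fin
\end{definition}

For $\kappa=\omega$, these are just BAOs, BAO-homomorphisms, filters, possibility frames, and filter-descriptive frames. For $\kappa=\infty$, we have $\mathcal{CV}$-BAOs, complete homomorphisms, and principal filters, and every full frame is an $\infty$-frame. The following fact is immediate from the definition.

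\begin{fact}[Preimages of Filters]\label{pre} If a map $m$ between $\kappa$-BAOs preserves $\kappa$-meets and $G$ is a $\kappa$-filter, then $m^{-1}[G]$ is a $\kappa$-filter.
\end{fact}

We will apply it to $\kappa$-homomorphisms, to the operators $\bx_i$, and to the maps $c\mapsto(a\to c)$. The last preserve all meets because $b\leq a\to c$ iff $a\wedge b\leq c$.

\subsection{From Possibility Frames to BAOs}

If $\F$ is a $\kappa$-frame, then $\kappa$-meets in $P$ are intersections, which are preserved by each $\bx_i$ and by inverse images. So $\F^\bb$ is a $\kappa$-BAO, each $P(x)$ is a proper $\kappa$-filter, and $(\cdot)^\bb$ is a contravariant functor from $\kappa$-frames with possibility morphisms to $\kappa$-BAOs with $\kappa$-homomorphisms.

\begin{lemma}[Forth Conditions]\label{forth} Let $h\colon\F\to\F'$ be a possibility morphism and $\varphi=h^\bb$. For all $x\in S$ and $i\in I^+$,
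\begin{equation}\label{commute}\bx_i^{-1}[P'(h(x))]=\varphi^{-1}\big[\bx_i^{-1}[P(x)]\big].\end{equation}
If $\F'$ is tight, then $h$ satisfies \textit{forth}.
\end{lemma}

\begin{proof} By the definition of $\varphi$, we have $P'(h(x))=\varphi^{-1}[P(x)]$. Since $\varphi$ commutes with $\bx_i$, (\ref{commute}) follows. If $xR_iy$, then by (\ref{tight}) the right side of (\ref{commute}) is included in $\varphi^{-1}[P(y)]=P'(h(y))$, so tightness gives $h(x)R_i'h(y)$.
\end{proof}

\subsection{From BAOs to Possibility Frames}

\begin{definition}[Frame of $\kappa$-Filters] For a $\kappa$-BAO $\A$, the states of $\A_\kappa$ are the proper $\kappa$-filters of $\A$. For $i\in I^+$, let $FR_iG$ iff $\bx_i^{-1}[F]\subseteq G$. In particular, $G\sq F$ iff $G\supseteq F$. The set $P$ consists of the sets $\widehat a=\{F\mid a\in F\}$ for $a\in\A$.\fin
\end{definition}

\begin{proposition}[Representation]\label{rep} $\A_\kappa$ is a $\kappa$-descriptive frame, and $a\mapsto\widehat a$ is an isomorphism from $\A$ onto $(\A_\kappa)^\bb$.
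\end{proposition}

\begin{proof} For each $a\neq\bot$, $\up a$ is a state. So there are states, and $\widehat a\subseteq\widehat b$ implies $a\leq b$. Since states are $\kappa$-filters, $a\mapsto\widehat a$ sends $\kappa$-meets to intersections. We claim that
\[\widehat{-a}=\neg\widehat a\qquad\mbox{and}\qquad\widehat{\bx_ia}=\bx_i\widehat a.\]
The inclusions from left to right are clear. If $-a\notin F$, then by Fact \ref{pre}, $\{c\mid a\to c\in F\}$ is a $\kappa$-filter. It includes $F$, contains $a$, and omits $\bot$, so $F\notin\neg\widehat a$. If $\bx_ia\notin F$, then by Fact \ref{pre}, $\bx_i^{-1}[F]$ is a $\kappa$-filter. It omits $a$, so it is a state in $R_i(F)\setminus\widehat a$, and $F\notin\bx_i\widehat a$.

The claim gives $\widehat a=\neg\neg\widehat a$. Hence $\A_\kappa$ is a $\kappa$-frame and $a\mapsto\widehat a$ is an isomorphism. This isomorphism carries each state $F$ to $P(F)$. So every proper $\kappa$-filter of $P$ has the form $P(F)$, and tightness is the definition of the $R_i$.
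\end{proof}

\subsection{From BAO-Homomorphisms to Possibility Morphisms}

All of the \textit{p-back} conditions, for refinement and for accessibility and in both dualities, will come from the following lemma.

\begin{lemma}[Lifting Filters]\label{lift} Let $\varphi\colon\A\to\B$ be a $\kappa$-homomorphism of $\kappa$-BAOs, and let $H\subseteq\A$ and $G\subseteq\B$ be $\kappa$-filters with $\varphi^{-1}[G]\subseteq H$. Then $\varphi^{-1}[K]=H$ for some $\kappa$-filter $K\supseteq G$.
\end{lemma}

\begin{proof} Let $K=\{c\mid c\geq g\wedge\varphi(b)\mbox{ for some }g\in G,\ b\in H\}$. This is a filter, and it is principal if $G$ and $H$ are, so it is a $\kappa$-filter. Clearly $G\subseteq K$ and $H\subseteq\varphi^{-1}[K]$. Conversely, suppose $\varphi(a)\geq g\wedge\varphi(b)$ with $g\in G$ and $b\in H$. Then $g\leq\varphi(b\to a)$, so $b\to a\in\varphi^{-1}[G]\subseteq H$, and hence $a\in H$.
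\end{proof}

\begin{proposition}[Transposition]\label{trans} Let $\F$ be a $\kappa$-frame, $\F'$ a $\kappa$-descriptive frame, and $\varphi\colon\F'^\bb\to\F^\bb$ a $\kappa$-homomorphism.
\begin{enumerate}
\item\label{trans1} There is exactly one possibility morphism $h\colon\F\to\F'$ with $h^\bb=\varphi$.
\item\label{trans2} If $\F$ is also $\kappa$-descriptive, then $h$ is a p-morphism.
\end{enumerate}
\end{proposition}

\begin{proof} For part \ref{trans1}, a function $h\colon S\to S'$ satisfies $h^{-1}[X']=\varphi(X')$ for all $X'\in P'$ iff
\[P'(h(x))=\varphi^{-1}[P(x)]\quad\mbox{for all }x\in S.\]
The right side is a proper $\kappa$-filter by Fact \ref{pre}, so it is $P'(x')$ for exactly one $x'\in S'$. Thus there is exactly one such function, and it is a possibility morphism because $\varphi$ is a homomorphism.

For part \ref{trans2}, Lemma \ref{forth} gives \textit{forth}. Suppose $h(x)R_i'y'$, where $i\in I^+$. Put $G=\bx_i^{-1}[P(x)]$ and $H=P'(y')$. These are $\kappa$-filters, and $\varphi^{-1}[G]\subseteq H$ by (\ref{commute}) and (\ref{tight}). Take $K$ as in Lemma \ref{lift}. It is proper because $H$ is, so $K=P(y)$ for some $y\in S$. From $G\subseteq P(y)$ and tightness we get $xR_iy$. From $P'(h(y))=\varphi^{-1}[K]=P'(y')$ we get $h(y)=y'$.
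\end{proof}

\subsection{Dual Equivalence and Reflection}

\begin{theorem}[Duality and Reflection for $\kappa$-Frames]\label{general} $\,$
\begin{enumerate}
\item\label{gen1} The possibility morphisms between $\kappa$-descriptive frames are exactly the p-morphisms.
\item\label{gen2} The functor $(\cdot)^\bb$ is a dual equivalence from $\kappa$-descriptive frames with p-morphisms to $\kappa$-BAOs with $\kappa$-homomorphisms.
\item\label{gen3} For any $\kappa$-frame $\F$, the map $\eta\colon\F\to(\F^\bb)_\kappa$ given by $\eta(x)=P(x)$ is a possibility morphism, and $\eta^\bb$ is an isomorphism. Every possibility morphism $g$ from $\F$ to a $\kappa$-descriptive frame is $\overline g\circ\eta$ for a unique possibility morphism $\overline g$.
\end{enumerate}
\end{theorem}

\begin{proof} Part \ref{gen1} follows from Lemma \ref{grades} and Proposition \ref{trans}, applied to $\varphi=h^\bb$.

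For part \ref{gen2}, the functor is full and faithful by Proposition \ref{trans}. Proposition \ref{rep} assigns to each $\A$ a specific frame $\A_\kappa$ and a specific isomorphism $\A\cong(\A_\kappa)^\bb$. So the functor is a dual equivalence, and its quasi-inverse $\A\mapsto\A_\kappa$ is obtained without choice.

For part \ref{gen3}, we have $\eta^{-1}[\widehat X]=X$ for $X\in P$. So $\eta^\bb$ is the inverse of the isomorphism in Proposition \ref{rep}, and $\eta$ is a possibility morphism. By the uniqueness in Proposition \ref{trans}.\ref{trans1}, a possibility morphism $\overline g$ satisfies $\overline g\circ\eta=g$ iff $\eta^\bb\circ\overline g^{\,\bb}=g^\bb$, that is, iff $\overline g^{\,\bb}=(\eta^\bb)^{-1}\circ g^\bb$. By the same proposition, exactly one $\overline g$ does so.
\end{proof}

For $\kappa=\omega$, this is already Theorem \ref{main}.\ref{main2}.

\section{Rich Frames}\label{rich}

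To obtain Theorem \ref{main}.\ref{main1} from the case $\kappa=\infty$, we must identify the $\infty$-descriptive frames and check that $\eta$ is strict.

\subsection{The Interplay of Accessibility and Refinement}

The four quantifiers of \RWin{} turn out to express the tightness condition with a double negation inserted. This observation, (\ref{win}) below, gives both directions of the next lemma.

\begin{lemma}[Winning and Tightness]\label{wintight} A relation $R$ on a poset $\langle S,\sq\rangle$, with associated operator $\bx$, satisfies \RWin{} iff both of the following hold:
\begin{itemize}
\item[(a)] $\RO(S)$ is closed under $\bx$;
\item[(b)] $xRy$ iff for all $X\in\RO(S)$, $x\in\bx X$ implies $y\in X$.
\end{itemize}
\end{lemma}

\begin{proof} Write $W(x,y)$ for the right side of \RWin{}. By its form, $W(x,y)$ is preserved when $y$ moves down or $x$ moves up. Each of \RWin{} and (b) implies that every $R(x)$ is a downset, so we may assume this. Then $x''$ has an $R$-successor refining $z$ iff it has one compatible with $z$, that is, iff $x''\notin\bx\neg\dn z$. Hence
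\[W(x,y)\quad\mbox{iff}\quad x\notin\neg\neg\bx\neg\dn z\mbox{ for all }z\sq y.\]
The sets $\neg\dn z$ with $z\sq y$ are regular open and omit $y$. Moreover, any regular open $X$ omitting $y$ is included in one of them: take $z\sq y$ in $\neg X$. Since $\neg\neg\bx$ is monotone, we conclude that
\begin{equation}\label{win} W(x,y)\quad\mbox{iff}\quad\mbox{for all }X\in\RO(S),\ x\in\neg\neg\bx X\mbox{ implies }y\in X.\end{equation}

Given (a), condition (b) is therefore equivalent to \RWin{}. It remains to derive (a) from \RWin{}. Let $X\in\RO(S)$. With $R=W$, (\ref{win}) gives $\neg\neg\bx X\subseteq\bx X$. Also, $xRy$ is preserved when $x$ moves up, so $\bx X$ is a downset and $\bx X\subseteq\neg\neg\bx X$.
\end{proof}

\begin{proposition}[Characterization of Rich Frames]\label{char} The rich frames are exactly the $\infty$-descriptive frames, and they are full.
\end{proposition}

\begin{proof} First suppose only that $S_\bot$ is a complete Boolean lattice. For $b\in S_\bot$, write $\dn b=\{x\in S\mid x\leq b\}$. For a downset $U\subseteq S$, we have $x\in\neg U$ iff $x\wedge u=\bot$ for all $u\in U$, iff $x\leq-\bigvee U$. Hence $\neg\neg U=\dn\bigvee U$, and so
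\begin{equation}\label{princ}\RO(S)=\{\dn x\mid x\in S\}\cup\{\emptyset\}.\end{equation}

Let $\F$ be rich. By (\ref{princ}) and Lemma \ref{wintight}, $\F$ is a full possibility frame satisfying the tightness condition for $i\in I$. It satisfies the condition for $i=0$ because $\dn x\in P(x)$. A proper $\infty$-filter of $P$ is generated by some $\dn x$, so it equals $P(x)$. Thus $\F$ is $\infty$-descriptive.

Conversely, let $\F$ be $\infty$-descriptive. Tightness for $i=0$ gives $\bigcap P(x)=\dn x$, so $\dn x$ belongs to $P$ and generates $P(x)$. Each nonempty $X\in P$ generates a proper $\infty$-filter, which is some $P(x)$, so $X=\dn x$. Thus $P=\{\dn x\mid x\in S\}\cup\{\emptyset\}$, and $S_\bot$ is order-isomorphic to the complete Boolean algebra $P$. Now $P=\RO(S)$ by (\ref{princ}), so Lemma \ref{wintight} gives \RWin{}.
\end{proof}

\subsection{Reflection with Rich Frames}

\begin{lemma}[Strictness]\label{strict} Every possibility morphism $h\colon\F\to\F'$ into a rich frame is strict.
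\end{lemma}

\begin{proof} Since $\F'$ is tight, Lemma \ref{forth} gives \textit{forth}. For the back conditions we use that principal downsets belong to $P'$. If $y'\sq'h(x)$, then $h(x)\notin\neg\dn y'$, so $x\notin\neg h^{-1}[\dn y']$. This says that $h(y)\sq'y'$ for some $y\sq x$. If $h(x)R_i'y'$ and $z'\sq'y'$, then $h(x)\notin\bx_i\neg\dn z'$, so $x\notin\bx_ih^{-1}[\neg\dn z']$. This says that $h(y)\comp z'$ for some $y\in R_i(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Part \ref{main2} is Theorem \ref{general} for $\kappa=\omega$. For part \ref{main1}, take $\kappa=\infty$. By Proposition \ref{char} and Theorem \ref{general}.\ref{gen2}, $(\cdot)^\bb$ is a dual equivalence between \textbf{RichPoss} and \textbf{$\mathcal{CV}$-BAO}. Rich frames are full, and between them the three grades of morphisms coincide by Lemma \ref{grades} and Theorem \ref{general}.\ref{gen1}. So \textbf{RichPoss} is a full subcategory of \textbf{FullPoss}. Finally, a full frame $\F$ is an $\infty$-frame, and $\eta\colon\F\to(\F^\bb)_\infty$ is strict by Lemma \ref{strict}. By Theorem \ref{general}.\ref{gen3}, every strict morphism from $\F$ to a rich frame factors through $\eta$ by a unique p-morphism. So $\eta$ is a reflection.
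\end{proof}

The finer information that accompanies the theorem in \citealt{H25} can be read off from the proof.

\begin{remark}[The Functors and the Reflection Map] The quasi-inverse in Theorem \ref{general} sends $\varphi$ to the map $G\mapsto\varphi^{-1}[G]$. For $\kappa=\omega$, it is Holliday's functor $(\cdot)_{\mathsf g}$. For $\kappa=\infty$, it becomes his functor $(\cdot)_{\mathsf p}$ once $\up x$ is identified with $x$. Indeed, $\varphi^{-1}[\up x]$ is generated by $\bigwedge\{a\mid x\leq\varphi(a)\}$. And $xR_iy$ fails iff $x\leq\bx_ia$ and $y\not\leq a$ for some $a$, iff $x\leq\bx_i\mathord{-}z$ for some nonzero $z\leq y$, which is his condition.

The equation $\eta^{-1}[\widehat X]=X$ gives $X=\eta^{-1}[\eta[X]]$ and $\eta[X]=\eta[S]\cap\widehat X$, so $\eta$ is \textit{robust} in his terminology. For $\kappa=\infty$, it is also \textit{dense}, since each state $\up X$ is refined by $\eta(x)$ for any $x\in X$. Finally, the truth set of a modal formula is its value in the algebra of the frame. So $\A$ and $\A_\kappa$ validate the same formulas, as do $\F$ and $(\F^\bb)_\kappa$.\fin
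\end{remark}

\begin{remark}[Other Cardinals]\label{cardinals} Assuming the axiom of choice, Theorem \ref{general} holds for any infinite cardinal $\kappa$, where a $\kappa$-meet is a meet of fewer than $\kappa$ elements. The only step of its proof that distinguished $\omega$ from $\infty$ was that $K$ is a $\kappa$-filter in Lemma \ref{lift}. Given fewer than $\kappa$ elements $c_j\in K$, choose $g_j\in G$ and $b_j\in H$ with $c_j\geq g_j\wedge\varphi(b_j)$. Then $\bigwedge c_j\geq\bigwedge g_j\wedge\varphi(\bigwedge b_j)$, so $\bigwedge c_j\in K$.\fin
\end{remark}

\section{Conclusion}\label{conclusion}

The two dualities of possibility semantics differ only in which meets a possibility is required to respect. We close with the sources of the argument and a question that it leaves open.

\subsection{Related Work}

\noindent\textit{Possibility Semantics}. Theorem \ref{main} and the notions in \S~\ref{frames} are due to Holliday \citeyearpar{H25}, whose proof is the only earlier one of the full theorem that we know. For a survey of the area, see \citealt{H21}. Three of our steps adapt arguments from \citealt{H25}. Proposition \ref{rep} for $\kappa=\omega$ is the filter representation of his \S~5.5. The computation in Lemma \ref{lift} occurs in his verification of back conditions, separately for refinement and accessibility in each duality, and he credits its sharp form for filters to David Gabelaia and Mamuka Jibladze. The back conditions in Lemma \ref{strict} are checked as in his \S~4.1. The statement of Lemma \ref{wintight} can be assembled from his \S\S~2.3 and 4.5. What we add is the proof of that lemma through (\ref{win}), the identification of rich frames with $\infty$-descriptive frames, and the resulting reduction of both halves of the theorem to Propositions \ref{rep} and \ref{trans}.

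Treating refinement as an accessibility relation is the viewpoint of \citealt{BBH}. For relatives of the two dualities without modal operators, see \citealt{BH} on Boolean algebras and \citealt{Massas} on complete lattices.

\medskip
\noindent\textit{Transposition and Meets}. Obtaining a duality by transposing the membership relation is a standard method (see \citealt{PT}). For world frames, see the adjunction of Sambin and Vaccaro \citeyearpar{SV} and the reflection theorem of Goldblatt \citeyearpar{G06}. Pulling filters back along meet-preserving maps underlies the semilattice duality of \citealt{HMS}. For principal filters, Lemma \ref{lift} is a form of the identity $\pi(c\wedge\varphi(b))=\pi(c)\wedge b$ for the left adjoint $\pi$ of a complete homomorphism $\varphi$, which is familiar from iterated forcing \citep[\S~2.1]{VAS}. A cardinal parameter is used in the dualities of Tanaka \citeyearpar{Tanaka}, but there the algebras are complete and atomic and the parameter governs only the operator.

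\subsection{Open Problems}

Proposition \ref{char} describes the $\infty$-descriptive frames without mentioning filters, and it shows that their admissible propositions are determined by the order.

\begin{problem} Find a comparably direct description of the $\kappa$-descriptive frames of Remark \ref{cardinals} for uncountable cardinals $\kappa$.
\end{problem}

\end{document}
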